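\documentclass[11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fpr}{\mathrm{fpr}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Motion and asymmetric colourings]{On the motion of graphs with no asymmetric $2$-colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all sufficiently large $d$, a finite connected graph of maximum valency at most $d$ has an asymmetric $2$-colouring as soon as each of its non-identity automorphisms moves more than $2\lfloor\log_2(d+\sqrt d)\rfloor$ vertices. This threshold is exact for all $d$ outside a set of density zero, and is within $2$ of the exact value for the remaining large $d$. The result is deduced from a theorem on $2$-closed permutation groups.
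\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the \emph{motion} of a graph, that is, the least number of vertices moved by a non-identity automorphism. For permutation groups the same parameter is called the minimal degree. Its connection with the existence of a subset having trivial setwise stabiliser goes back to Gluck~\cite{Gluck} and to Cameron, Neumann and Saxl~\cite{CNS}; see also \cite{Dolfi,Seress}. In graph theory such a subset is known as an \emph{asymmetric}, or \emph{distinguishing}, $2$-colouring~\cite{AC,BabaiTrees}.

The Motion Lemma of Russell and Sundaram~\cite{RS} provides an asymmetric $2$-colouring of a finite graph $\Gamma$ whenever its motion is at least $2\log_2|\Aut(\Gamma)|$. Tucker conjectured, and Babai~\cite{BabaiTucker} proved, that connected locally finite graphs of infinite motion also have such a colouring. Neither result covers finite graphs whose automorphism group is very large compared to their motion, such as long Praeger--Xu graphs. The following finite counterpart of Tucker's conjecture arises from the work of Lehner, Pil\'sniak and Stawiski~\cite{LPS1,LPS2} and of Babai~\cite{BabaiTucker}; see also~\cite{IKLPS}.

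\begin{problem}\label{prob:main}
{\rm Let $m(d)$ be the supremum of the motions of the finite connected graphs that have maximum valency at most $d$ and no asymmetric $2$-colouring. Is $m(d)$ finite? If so, how fast does it grow?}
\end{problem}

The case $d=3$ is covered by the classification in~\cite{HIKST}, and for trees motion at least $2\log_2 d$ is known to suffice~\cite{IKLPS}. We know of no published upper bound on $m(d)$ for general $d$. Our main result is the following. From now on, all logarithms are to the base $2$.

\begin{theorem}\label{thm:graphs}
There is a constant $d_0$ such that, for every $d\ge d_0$,
$$2\lfloor\log (d+1)\rfloor\ \le\ m(d)\ \le\ 2\lfloor\log (d+\sqrt d)\rfloor .$$
\end{theorem}

Since $m$ is non-decreasing, $m(d)$ is finite for every $d$, and $m(d)=2\log d+O(1)$. Moreover, $m(d)=2\lfloor\log d\rfloor$ for every $d\ge d_0$ such that the interval $(d,d+\sqrt d\,]$ contains no power of $2$. The upper bound is a special case of a statement about permutation groups; the terminology is recalled in Section~\ref{sub:notation}.

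\begin{theorem}\label{thm:groups}
There is a constant $d_0$ with the following property. Let $d\ge d_0$ and let $G$ be a finite $2$-closed permutation group in which no point stabiliser has a section isomorphic to $\Alt(d+1)$. If the minimal degree of $G$ exceeds $2\lfloor\log (d+\sqrt d)\rfloor$, then $G$ has a regular orbit on the power set.
\end{theorem}

Our starting point is the method by which Poto\v cnik and Spiga~\cite{PS} bound the number of fixed vertices of automorphisms in valency $3$ and $4$. They factor out minimal normal subgroups one at a time, and use the fact that an element with many fixed points must almost centralise a semiregular normal subgroup. Lemmas~\ref{lem:fpr} and~\ref{lem:link} are versions of this principle for chief factors, with no semiregularity assumption. They show that few bits are needed to describe how an element of small support acts on the chief factors. This lets us count such elements accurately enough to apply the Lov\'asz Local Lemma to a random colouring (Sections~\ref{sec:bounded} and~\ref{sec:wide}). The count fails for a single configuration, which we colour directly in Section~\ref{sec:thin} and which determines the threshold.

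Several other ingredients are borrowed. The commutator arguments are in the tradition of Bochert (see~\cite{DM}). Points that distinguish a given pair of points were used by Babai~\cite{BabaiAnnals}, random colourings of graphs of infinite motion were studied by Lehner~\cite{Lehner}, and elements of groups of large minimal degree were counted by their support in~\cite{KPS}. The classification of finite simple groups enters only through the facts (F4) and (F5) of Section~\ref{sub:misc}. We have not computed $d_0$, and we do not treat infinite graphs of finite motion.

Theorem~\ref{thm:groups} fails without $2$-closure: the group $\Alt(d+1)$, acting on $r$ copies of its natural domain, has minimal degree $3r$, and it has no regular orbit on the power set when $2^r<d$. This leaves the following question.

\begin{problem}
{\rm Does Theorem~\ref{thm:groups} hold for all finite permutation groups if the threshold is raised to $3\log d+O(1)$?}
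\end{problem}

\subsection{Terminology and notation}\label{sub:notation}

All groups and graphs are finite. Let $G\le\Sym(\Omega)$. We write $\supp g$ for the set of points moved by $g$, and $\fpr_\Omega(g)$ for the proportion of points fixed by $g$. The \emph{minimal degree} $\mu(G)$ is the least value of $|\supp g|$ with $1\ne g\in G$; it is $\infty$ if $G=1$. For $\Delta\subseteq\Omega$, the setwise and pointwise stabilisers are $G_\Delta$ and $G_{(\Delta)}$. If $G$ acts on a set $B$, the induced permutation group is $G^B$.

A \emph{colouring} is a subset $X$ of $\Omega$, whose points are called black. It is \emph{asymmetric} if $G_X=1$. Random colourings are always uniformly distributed.

The group $G$ is \emph{$2$-closed} if it contains every permutation that agrees on each pair of points with some element of $G$. Automorphism groups of graphs are $2$-closed. If $G$ is $2$-closed, then so is the subgroup fixing each member of a given family of subsets, and so is $G_{(\Delta)}$ acting on $\Omega\setminus\Delta$.

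Suppose that on each $G$-orbit we are given a strictly increasing chain of $G$-invariant partitions, running from the singletons to the whole orbit. Their parts are the \emph{nodes} of a forest. The \emph{children} of a node are the parts of the preceding partition that it contains, and its \emph{degree} is the number of its children. A node is \emph{fixed} by $g$ if it is fixed setwise, and is \emph{moved} otherwise.

\subsection{The graphs giving the lower bound}\label{sub:example}

For $r\ge6$, let $Y$ be the tree on $r$ vertices obtained from a star with leaves $y_1,\dots,y_5$ by attaching to the centre a path with $r-6$ new vertices. Take $2^r-1$ copies of $Y$ and five further vertices $z_1,\dots,z_5$, and join $z_i$ to every copy of $y_i$. The resulting graph $\Gamma_r$ is connected and has maximum valency $2^r-1$.

\begin{lemma}\label{lem:example}
The graph $\Gamma_r$ has motion $2r$ and no asymmetric colouring.
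\end{lemma}

\begin{proof}
The $z_i$ are the only vertices of valency $2^r-1$, and hence $\Aut(\Gamma_r)=\Sym(5)\times\Sym(2^r-1)$. The smallest support is that of a transposition of two copies of $Y$.

In an asymmetric colouring the copies must be coloured differently, so exactly one colouring $X$ of $Y$ is unused. By the pigeonhole principle, there are $i\ne j$ such that $z_i,z_j$ have the same colour and $y_i,y_j$ have the same colour in $X$. The transposition $(i\,j)$ fixes $X$, and so permutes the colourings of $Y$ that are used. Its product with a suitable permutation of the copies preserves the colouring of $\Gamma_r$, a contradiction.
\end{proof}

\subsection{Stacks}

The copies of $Y$ in $\Gamma_r$ are an instance of the following configuration.

\begin{definition}\label{def:stack}
A \emph{$(k,r)$-stack} of $G\le\Sym(\Omega)$ is a family of $k\ge 2r+7$ pairwise disjoint subsets of size $r\ge1$, called \emph{columns}, whose union $\Sigma$ satisfies the following conditions:
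\begin{itemize}
\item[(a)] each $g\in G$ either permutes the columns or satisfies $\Sigma^g\cap\Sigma=\emptyset$;
\item[(b)] the group induced on the set of columns by $G_{(\Omega\setminus\Sigma)}$ contains $\Alt(k)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:stack}
Let $G$ be a $2$-closed group with a $(k,r)$-stack. The columns can be identified with $\Delta\times\{1\},\dots,\Delta\times\{k\}$ in such a way that $G$ contains the group $\Sym(k)$ acting on the second coordinate and fixing $\Omega\setminus\Sigma$ pointwise. In particular, $\mu(G)\le 2r$ and some point stabiliser contains $\Alt(k-1)$.
\end{lemma}

\begin{proof}
For every set $Y$ of at least $r+4$ columns, the elements of $G$ supported on these columns induce at least $\Alt(Y)$. This follows from (b) by downward induction on $|Y|$. Indeed, when a column is removed, we pass to its stabiliser and then to the kernel of the action on that column. The second passage preserves the alternating group, because $\Alt(j)$ is simple and is not a section of $\Sym(r)$ for $j\ge r+4$.

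Take two sets of $r+4$ columns having just one column $\Delta_1$ in common, and elements $g_1,g_2$ that are supported on these sets and move $\Delta_1$. Then $[g_1,g_2]$ is a product of $3$-cycles $(x\ x'\ x'')$, one for each $x\in\Delta_1$, where $x'=x^{g_2}$ and $x''=x^{g_1}$ run through two further columns $\Delta_2$ and $\Delta_3$. Conjugate it by an element that fixes $\Delta_1\cup\Delta_2$ pointwise and takes $\Delta_3$ to a fourth column $\Delta_4$. The two elements generate a diagonally acting $\Alt(4)$. Hence some element of $G$ agrees with $s=\prod_{x\in\Delta_1}(x\ x')$ outside $\Delta_3\cup\Delta_4$.

By a further conjugation of the same kind, $\Delta_3$ and $\Delta_4$ can be made to avoid any two given points. Thus $s\in G$, by $2$-closure. Conjugates of $s$ interchange $\Delta_1$ with each of the other columns. They give the required identification and generate $\Sym(k)$.
\end{proof}

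\subsection{Miscellanea}\label{sub:misc}

We use the following known facts.
\begin{itemize}
\item[(F1)] A nilpotent permutation group of degree $m$ has order at most $2^{m-1}$ \cite{Dixon}. Consequently, its order is at most $2^{m-2}$ if it is intransitive.
\item[(F2)] In a transitive group $P$ of degree $e>1$, the product of the minimal degree and the size of any base is at least $e$ \cite[Section 3.3]{DM}. Hence $\mu(P)\ge e/\log|P|$.
\item[(F3)] For $k\ge9$, the only transitive action of $\Alt(k)$ of degree strictly between $1$ and $\binom k2$ is the natural one \cite[Theorem 5.2A]{DM}.
\item[(F4)] A non-alternating simple subgroup of $\Sym(e)$ has order at most $e^{O(\log e)}$; apply \cite[Theorem 1.1]{Maroti} to a non-trivial action of least degree.
\item[(F5)] A primitive group of sufficiently large degree $e$ that does not contain $\Alt(e)$ has an asymmetric colouring \cite{CNS}.
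\end{itemize}

Our counting arguments are phrased as \emph{questionnaires}. An unknown object is subjected to a finite sequence of questions. Each question, and the decision to stop, is determined by the previous answers. The possible answers to each question carry non-negative weights with sum at most $1$, and the weight of a complete sequence of answers is the product of the weights of its terms. By induction on the length, we have Kraft's inequality:
\begin{equation}\label{eq:kraft}
\text{the complete sequences of answers have total weight at most }1.
\end{equation}

\begin{lemma}\label{lem:lll}
Partition a set of $n$ points into parts and colour it at random. Consider a finite family of events, each event $E$ being determined by the colours on a non-empty set $A(E)$ of parts. Suppose that $\xi\le1/8$ and that, for each part $\alpha$,
$$\sum_{E:\ \alpha\in A(E)}\Pr(E)\,2^{|A(E)|/4}\le\xi .$$
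Then, with probability at least $2^{-2\xi n}$, none of the events occurs.
\end{lemma}

\begin{proof}
Put $x_E=\Pr(E)2^{|A(E)|/4}$, and note that $1-x_E\ge2^{-2x_E}$. The product of $1-x_{E'}$ over all $E'$ sharing a part with $E$ is at least $2^{-2\xi|A(E)|}\ge2^{-|A(E)|/4}$. So the Local Lemma \cite[Lemma 5.1.1]{AS} applies, and gives the lower bound $\prod_E(1-x_E)\ge2^{-2\xi n}$.
\end{proof}

Let $V\cong\Alt(k)^\ell$, with $k\ge7$, be a chief factor of a group $G$. A \emph{letter} of $V$ is a subgroup of index $k$ in one of its simple direct factors. Each simple factor acts naturally on its own $k$ letters and fixes all the others. The group $G$ acts transitively by conjugation on the set $\Lambda(V)$ of letters, with kernel $C_G(V)$.

\begin{lemma}\label{lem:fpr}
Let $G\le\Sym(\Omega)$ be transitive and let $V$ be as above. Then, for every $g\in G$,
$$1-\fpr_{\Lambda(V)}(g)\le6\,(1-\fpr_\Omega(g)).$$
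\end{lemma}

\begin{proof}
Write $V=M/M_0$ and choose $y\in M\setminus M_0$ with smallest support on $\Omega$. Let $x=y^h$, with $h\in G$ uniformly random. If $x$ and $g$ do not commute on $\Lambda(V)$, then $[x,g]\in M\setminus M_0$, and so
$$|\supp y|\le|\supp[x,g]|\le3\,|\supp x\cap\supp g|.$$
The expectation of $|\supp x\cap\supp g|$ is $|\supp y|(1-\fpr_\Omega(g))$. Hence $x$ and $g$ fail to commute on $\Lambda(V)$ with probability at most $3(1-\fpr_\Omega(g))$.

Fix a letter $\lambda_0$ moved by $y$, and condition on $\lambda_0^h=\lambda$, where $\lambda$ is a letter moved by $g$. It suffices to show that $\lambda^{xg}=\lambda^{gx}$ has conditional probability at most $1/2$. Let $T$ be the simple factor containing $\lambda$. The distribution of $x$ is invariant under conjugation by $T_\lambda$, so $\lambda^x=\lambda^g$ has probability at most $1/(k-1)$. If $\lambda^x\ne\lambda^g$, conjugate $x$ by a random $a\in T$ fixing $\lambda$ and $\lambda^g$. This replaces $(\lambda^x,\lambda^{gx})$ by $(\lambda^{xa},\lambda^{gxa})$, and given the second entry the first is uniformly distributed on at least $k-3$ letters. The probability in question is therefore at most $1/(k-1)+1/(k-3)<1/2$.
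\end{proof}

\begin{lemma}\label{lem:nongiant}
Let $\varepsilon>0$ and let $e$ be sufficiently large in terms of $\varepsilon$. Suppose that $P\le\Sym(e)$ has a transitive characteristically simple normal subgroup $N$, and that $P$ does not contain $\Alt(e)$. Then
$$\sum_{1\ne g\in P}2^{-\varepsilon|\supp g|}\le\frac1e .$$
In particular, $|P|\le2^{\varepsilon e}$.
\end{lemma}

\begin{proof}
Write $N=T_1\times\dots\times T_j$, with each $T_i$ isomorphic to a simple group $T$. Adding factors one at a time so that the orbits grow, we find at most $\log e$ of them with transitive product. The product of the others centralises a transitive group and so is semiregular. Hence $j\le2\log e$. The group $C_P(N)$ is semiregular too.

Suppose that $T$ is not an alternating group of degree at least $9$. Using (F4) and the bound $|\Aut(N)|\le|N|^{\log|N|}$, we see that $\log|P|\le(\log e)^{O(1)}$. The claim now follows from (F2).

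Suppose that $T=\Alt(k)$ with $k\ge9$. If the orbits of $T_1$ are natural, then $j\ge2$, and $T_2$ permutes them non-trivially because $\Alt(k)$ has trivial centraliser in $\Sym(k)$; thus $e\ge k^2$. Otherwise $e\ge\binom k2$, by (F3). In both cases $N$ has $jk\le e^{0.6}$ letters.

Apply Lemma~\ref{lem:fpr} to the minimal normal subgroups of $P$ contained in $N$. An element moving $s$ points moves at most $6se^{-0.4}$ letters. The kernel of the action on letters is the semiregular group $C_P(N)$. So a non-identity element has $s\ge e^{0.4}/6$, and for such $s$ the number of elements moving $s$ points is at most $e\cdot e^{12se^{-0.4}}\le2^{\varepsilon s/2}$. Summing $2^{-\varepsilon s/2}$ over $s\ge e^{0.4}/6$ completes the proof.
\end{proof}

The last lemma of this section is a standard consequence of (F5); compare~\cite{Dolfi}.

\begin{lemma}\label{lem:labels}
Let $D$ be sufficiently large. If a permutation group has no section isomorphic to $\Alt(D)$, then some labelling of its domain with $D$ labels is preserved only by the identity.
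\end{lemma}

\begin{proof}
We may assume that the group is transitive. We show by induction on the degree that there are $D$ pairwise inequivalent such labellings; this is clear in degree $1$. Take a system of $e\ge2$ maximal blocks. The $D$ inequivalent labellings of a block given by induction serve as labels for the primitive action on the blocks. If $e<D$, use injective labellings with different sets of labels; there are $\binom De\ge D$ of these. If $e\ge D$, use (F5) with different pairs of labels.
\end{proof}

\section{Groups with bounded orbits}\label{sec:bounded}

In this section $K$ is a $2$-closed group of degree $n$ whose orbits have length at most $b$, and $\mu$ is a positive integer with $\mu\le\mu(K)$.

For $g\in K$ and a $g$-invariant set $S$, let $g_S$ agree with $g$ on $S$ and fix all other points. Call $g$ \emph{indecomposable} if it has prime order and $g_S\notin K$ for every non-empty proper $g$-invariant subset $S$ of $\supp g$. A colouring preserved by a non-identity element of $K$ is preserved by an indecomposable one: take an element of prime order and smallest support in its stabiliser. Let $E_g$ be the event that $g$ preserves a random colouring, and let $t(g)$ be the number of $K$-orbits meeting $\supp g$.

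\begin{theorem}\label{thm:bounded}
Let $\xi>0$ and let $\mu$ be sufficiently large in terms of $b$ and $\xi$.
\begin{itemize}
\item[(i)] For every $K$-orbit $B_0$ we have $\sum\Pr(E_g)2^{t(g)/4}\le\xi$, where the sum is over the indecomposable elements $g$ acting non-trivially on $B_0$.
\item[(ii)] If $\mu\le n$, then $|K|\le2^{(1+\xi)n-\mu}$.
\end{itemize}
\end{theorem}

For a $K$-orbit $B$, let $\cZ(B)$ be the set of centralisers in $K$ of the chief factors of $K^B$. It has at most $\log b!\le b^2$ members. Each contains $K_{(B)}$, and their intersection is the preimage of the Fitting subgroup of $K^B$.

\begin{lemma}\label{lem:link}
Each $Z\in\cZ(B)$ belongs to $\cZ(B')$ for at least $\mu/b$ orbits $B'$. Consequently, $\bigcup_B\cZ(B)$ has at most $nb^3/\mu$ members, and an element $g\in K$ lies in all but at most $t(g)b^3/\mu$ of them.
\end{lemma}

\begin{proof}
Let $Z=C_K(W/W_0)$, where $W/W_0$ is a chief factor of $K$. Choose $M\unlhd K$ minimal subject to $M\le W$ and $M\not\le W_0$. If $M$ acts non-trivially on an orbit $B'$, then $M\cap K_{(B')}\le W_0$ by minimality. Hence $W/W_0\cong M/(M\cap W_0)$ is $K$-isomorphic to a chief factor of $K^{B'}$. There are at least $\mu/b$ such orbits, since $M\ne1$.

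If $g\notin Z$, then $g$ acts non-trivially on every orbit $B'$ with $Z\in\cZ(B')$. Both remaining claims follow by counting the pairs $(Z,B')$.
\end{proof}

This reduces our task to counting inside a coset of a nilpotent group. Let $F\le\Sym(B)$ be nilpotent and let $g_0\in\Sym(B)$ be an element of prime order $p$ normalising $F$. Put $Q=F\langle g_0\rangle$. Choose a maximal chain of $Q$-invariant partitions on each $Q$-orbit, and consider the resulting forest. If $h\in Q$ fixes a node $v$, the \emph{$h$-piece} at $v$ is the union of the children of $v$ moved by $h$. The non-empty $h$-pieces are $h$-invariant and partition $\supp h$.

\begin{lemma}\label{lem:half}
Let $S\subseteq B$, let $U$ and $U'$ be distinct subsets of $B\setminus S$, and put $D=U\triangle U'$. Let $\cH\subseteq Fg_0$ be a set of elements that agree with one another on $S$. Suppose that, for each $h\in\cH$, we have $h^p=1$ and $U^h=U'$, and $S$ is a union of $h$-pieces.

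Let $R(h)$ be the union of those $h$-pieces at nodes meeting $D$ that are not contained in $S$. Call the restriction of $h$ to $R(h)$ the \emph{report} of $h$, and give it the \emph{mass} $2^{-(1-1/p)|R(h)|}$. Then $D\subseteq R(h)$, and the distinct reports have total mass at most $1/2$.
\end{lemma}

\begin{proof}
Each $h\in\cH$ moves every point of $D$, so $D\subseteq R(h)$. For a node $v$ meeting $D$, consider the elements of $\cH$ that fix $v$. Let $a(v)$ be the total mass of the distinct restrictions of their reports to $v$, the mass being defined by the same formula. The total mass of all reports is at most the product of the numbers $a(v)$ over the $Q$-orbits $v$ meeting $D$. It thus suffices to prove by induction that $a(v)\le1/2$. If $v$ is a singleton, then $a(v)=0$.

Let $v$ have $e$ children, each of size $m$. Call a permutation of the children \emph{admissible} if it is induced by some $h\in\cH$ fixing $v$. Suppose first that, for one such $h$, the piece at $v$ is non-empty and contained in $S$. Every other element of $\cH$ then has a piece at $v$ that meets $S$ and so lies in $S$. Hence only one permutation is admissible, and it fixes the children meeting $D$. Induction gives $a(v)\le1/2$. From now on, we assume that all pieces at $v$ are disjoint from $S$.

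Fix an admissible permutation $\pi$. We bound its contribution to $a(v)$ by a product. Each fixed child meeting $D$ gives a factor of at most $1/2$, by induction. On a cycle $(u_1\ \dots\ u_p)$ of $\pi$, the element $h$ is determined by its restrictions to $u_1,\dots,u_{p-1}$. Two choices for the restriction to $u_i$ differ by an element of $F$ stabilising $u_i$ and $U\cap u_i$. By (F1) there are at most $2^{m-1}$ choices, and at most $2^{m-2}$ if $u_i$ is \emph{mixed}, meaning that $\emptyset\ne U\cap u_i\ne u_i$. So each cycle gives a factor of at most $2^{-(p-1)}$, and at most $4^{-(p-1)}$ if all children are mixed. In particular, $\pi$ contributes at most $1/2$, and we may assume that at least two permutations are admissible.

We need two observations. First,
\begin{equation}\label{eq:two}
\text{a $p$-cycle of $\pi$ cannot contain exactly one child meeting $D$.}
\end{equation}
Indeed, if $U$ and $U'$ agree on $u_2,\dots,u_p$, then $h^p=1$ maps $U\cap u_1$ to $U'\cap u_1$.

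Second, $Q_v$ is primitive on the children. The group $E$ induced on them by $F_v$ is a nilpotent normal subgroup of index $1$ or $p$, and the admissible permutations lie in a single coset of $E$. Thus $E$ is non-trivial, and hence regular and elementary abelian. The quotient of two admissible permutations preserves the function $u\mapsto|U\cap u|$. Also $\emptyset\ne U\cap v\ne v$, since $U\cap v$ and $U'\cap v$ are distinct sets of the same size. So all children are mixed whenever these quotients generate $E$. This is the case if $e$ is prime, or if $e=4$ and at least three permutations are admissible.

Suppose that $Q_v$ induces $E$. Then $e$ is prime, and $e=p$ because a non-identity permutation is admissible. By~\eqref{eq:two}, at least two children meet $D$. Therefore
$$a(v)\le\tfrac14+(p-1)4^{-(p-1)}\le\tfrac12 .$$

Otherwise $Q_v$ induces a Frobenius group $E\rtimes C_p$ with irreducible complement, and the admissible permutations lie outside $E$. Each fixes exactly one child, and there are at most $e$ of them.

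Let $p$ be odd. Then $e=4$ or $e\ge7$. If $e\ge7$, then $a(v)\le e\,2^{-2(e-1)/3}<1/2$. If $e=4$, then $p=3$ and $a(v)\le\max\{2\cdot\frac14,\,4\cdot\frac1{16}\}=1/2$.

Let $p=2$. Then $e$ is an odd prime. If $e\ge5$, then $a(v)\le e\,4^{-(e-1)/2}<1/2$. If $e=3$, then all three children meet $D$, for otherwise \eqref{eq:two} would leave only one admissible permutation. Hence $a(v)\le3\cdot\frac14\cdot\frac12<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
(i) We identify $g$ by a questionnaire, maintaining a $g$-invariant subset $S$ of $\supp g$ on which $g$ is known. First ask for the restriction of $g$ to $B_0$, giving each answer weight $1/b!$. This reveals the order $p$ of $g$. Put $S=B_0\cap\supp g$.

If $g_S\in K$, then $g=g_S$ and we stop. Otherwise, by $2$-closure, there is a pair of points on which $g_S$ agrees with no element of $K$; take the first such pair in a fixed ordering. It consists of a point $x\in S$ and a point $z\notin S$. Let $B=z^K$, and put
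$$U=\{y\in B\setminus S:(x,y)\in(x,z)^K\},\qquad U'=\{y\in B\setminus S:(x^g,y)\in(x,z)^K\}.$$
These sets are known, $U^g=U'$, and $z\in U\setminus U'$. In particular, $g$ acts non-trivially on $B$.

Ask for the cosets $Zg$, with $Z\in\cZ(B)$, that have not been asked for before. With $\delta=1/(100b^2)$, give the trivial coset weight $1-\delta$ and every other coset weight $\delta/b!$. We now know the restriction of $g$ to $B$ modulo the Fitting subgroup $F$ of $K^B$. At the first visit to $B$, use this coset to fix a forest on $B$ as above.

Next ask for the report of $g$ in the sense of Lemma~\ref{lem:half}, applied with $S\cap B$ in place of $S$ and with $\cH$ the set of restrictions to $B$ that are consistent with the answers so far. Give each report a weight equal to twice its mass, as the lemma permits. Add the domain of the report to $S$, and repeat. The set $S$ grows at each round, and $S\cap B$ remains a union of $g$-pieces.

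Let $q(g)$ be the weight of the resulting sequence of answers, and let $t=t(g)$. By Lemma~\ref{lem:link}, the questions about cosets contribute at least
$$(1-\delta)^{tb^2}(\delta/b!)^{tb^3/\mu}\ge2^{-t/4}$$
when $\mu$ is large. There are at least $t-1$ reports, and their domains are disjoint. The mass of a report is the probability that $g$ preserves the colouring on its domain. Hence $q(g)\ge2^{-t/4}\,2^{t-1}\Pr(E_g)/b!$. As $t\ge\mu/b$, this gives
$$\Pr(E_g)\,2^{t/4}\le2\,b!\,2^{-\mu/(2b)}q(g),$$
and (i) follows from~\eqref{eq:kraft}.

(ii) Let $K_0$ be the intersection of the members of $\bigcup_B\cZ(B)$. It is nilpotent, and $|K:K_0|\le(b!)^{nb^3/\mu}$ by Lemma~\ref{lem:link}. Choose a union of $K$-orbits of size at least $\mu-b$ and less than $\mu$. The group $K_0$ acts faithfully on its complement, so $|K_0|\le2^{n-\mu+b}$ by (F1). Since $b\le bn/\mu$, the claim follows for large $\mu$.
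\end{proof}

\section{Groups with no thin stacks}\label{sec:wide}

We now allow arbitrary orbits, but exclude the stacks whose columns are too small. The extra information in the next theorem will be needed in Section~\ref{sec:thin}.

\begin{theorem}\label{thm:wide}
For every $\eta>0$ there is $C=C(\eta)\ge1$ with the following property. Let $G\le\Sym(\Omega)$ be a non-trivial $2$-closed group of degree $n$ and minimal degree $\mu\ge C$. Suppose that every $(k,r)$-stack of $G$ satisfies $\log k\le\mu$ and $r>C\log k$. Then:
\begin{itemize}
\item[(i)] for each $x\in\Omega$, there are at least $2^{(1-\eta)n}$ colourings $X$ such that both $X$ and $X\triangle\{x\}$ are asymmetric;
\item[(ii)] $|G|\le2^{(1+\eta)n-\mu}$.
\end{itemize}
\end{theorem}

Throughout this section, $G$ is as in the theorem. Put $\varepsilon=\min\{\eta/30,1/500\}$. Choose $k_0$ sufficiently large in terms of $\varepsilon$, put $b=k_0^{25}$, and then choose $C$ sufficiently large in terms of $\varepsilon$ and $b$.

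\subsection{Normal quotients}

On each $G$-orbit $O$ define partitions $\cP_0,\dots,\cP_\ell=\{O\}$ as follows. The partition $\cP_0$ consists of singletons. To obtain $\cP_i$, choose a minimal normal subgroup $N_i$ of $G^{\cP_{i-1}}$ and merge the parts in each $N_i$-orbit. Let $G_i$ be the kernel of $G$ on $\cP_i$.

For a node $v\in\cP_i$ with $i\ge1$, let $e_v$ be its degree and let $P_v$ be the group induced by $G_v$ on its children. The group $N_i$ induces a transitive characteristically simple normal subgroup of $P_v$, and $G_i/G_{i-1}$ embeds in $\prod_{v\in\cP_i}P_v$. We call $v$, and the level $(O,i)$, \emph{giant} if $e_v\ge k_0$ and $P_v\ge\Alt(e_v)$.

Let $i$ be least such that $i=\ell$, or the parts of $\cP_i$ have size at least $k_0^{24}$, or the nodes in $\cP_{i+1}$ have degree at least $k_0$. The parts of this $\cP_i$ are the \emph{atoms} in $O$. They have size at most $b$, and all nodes contained in an atom have degree less than $k_0$. An atom is \emph{big} if its size is at least $k_0^{24}$, and \emph{small} otherwise. A small atom is either a $G$-orbit or a child of a node of degree at least $k_0$.

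The nodes in $\cP_{i+h}$ are said to have \emph{height} $h$. A node of height $h\ge0$ contains at least $2^h$ atoms. If $h\ge1$ and these atoms are small, it contains at least $2^{h-1}k_0$ of them. Let $K$ be the subgroup of $G$ fixing every atom in $\Omega$. It is $2$-closed, and its orbits have length at most $b$.

At a giant level of degree $k$, the group $N_i$ is a power of $\Alt(k)$. The derived subgroup of $G_i/G_{i-1}$ is a subdirect product of copies of $\Alt(k)$, and so is a product of diagonal subgroups permuted transitively by $G$. It therefore equals $N_i$. Thus $N_i$ is the only non-abelian chief factor of $G$ between $G_{i-1}$ and $G_i$.

We call these chief factors \emph{giant}, and we identify them whenever they are $G$-isomorphic, even if they come from different orbits. Recall that a non-abelian chief factor occurs only once in a chief series, up to $G$-isomorphism. By a \emph{letter} we now mean a letter $\lambda$ of a giant factor, and we write $k(\lambda)$ for the corresponding degree.

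Exactly one simple factor $T$ of $N_i$ acts non-trivially on the children of a giant node $v\in\cP_i$. Assign to each child its stabiliser in $T$. This is a bijection from the children of $v$ to the letters of $T$, and the assignment is $G$-equivariant. The \emph{column} of a letter is the union of all nodes, in all orbits, to which that letter is assigned. It is a non-empty union of atoms. Distinct letters of the same chief factor have disjoint columns. So an element that moves a letter moves every atom in its column.

\begin{lemma}\label{lem:letters}
If $g\in G$ moves $n_g$ atoms, then $\sum\log k(\lambda)\le25\varepsilon n_g$, where the sum is over the letters moved by $g$. The same sum over all letters is at most $25\varepsilon n$.
\end{lemma}

\begin{proof}
Call a giant factor \emph{spread} if it also occurs between $G_{i-1}$ and $G_i$ for some non-giant level $(O,i)$, and assign it to one such level. The nodes $v\in\cP_i$ then have degree at least $k_0$, because $P_v$ has a section $\Alt(k)$ with $k\ge k_0$. By Lemma~\ref{lem:nongiant}, the factors $V$ assigned to this level satisfy
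$$\sum_V\sum_{\lambda\in\Lambda(V)}\log k(\lambda)\le2\sum_V\log|V|\le2\log|G_i:G_{i-1}|\le2\varepsilon|\cP_{i-1}|.$$
By Lemma~\ref{lem:fpr} for the action on $\cP_{i-1}$, the letters moved by $g$ contribute at most $12\varepsilon$ times the number of moved nodes in $\cP_{i-1}$. Altogether, $g$ moves at most $2n_g$ nodes of non-negative height. Hence the spread factors contribute at most $24\varepsilon n_g$ to the first sum, and at most $4\varepsilon n$ to the second.

For every other letter $\lambda$, distribute $\log k(\lambda)$ equally among the atoms in its column. It suffices to show that no atom receives more than $\varepsilon$. Let $k=k(\lambda)$ and let $a$ be the number of atoms in the column. Call $\lambda$ \emph{narrow} if $a<(\log k)^2$.

A letter that is not narrow gives each of its atoms at most $a^{-1/2}\le1/\log k_0$. The columns containing a given atom correspond to the giant nodes above it, and the $j$th of these columns, counted from below, contains at least $k_0^{j-1}$ atoms. So such letters give the atom at most $1/\log k_0+\sum_{j\ge1}k_0^{-j/2}\le\varepsilon/2$ in total.

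Now let $\lambda$ be a narrow letter of a simple factor $T$ of a chief factor $V$ that is not spread. We claim that the columns of the $k$ letters of $T$ form a stack. Let $r$ be their size and $\Sigma$ their union. Condition (a) of Definition~\ref{def:stack} is clear. Say that a subgroup of $G$ \emph{covers} $T$ if the group it induces on $\Lambda(V)$ contains the one induced by $T$.

For each orbit $O$, the pointwise stabiliser $H_O$ of $O\setminus\Sigma$ in $G_\Sigma$ covers $T$. Indeed, if $V$ is not a chief factor of $G^O$, then it occurs inside $G_{(O)}$, and the assertion follows. Otherwise $V=N_i$ for a giant level $(O,i)$. The preimage of $T\le G/G_{i-1}$ in $G$ then fixes each node of $\cP_{i-1}$ outside $\Sigma$. Such a node contains at most $a<k$ atoms, so all nodes contained in it have degree less than $k$. Hence the group induced on $O\setminus\Sigma$ by this preimage has no composition factor $\Alt(k)$, and the kernel of that action covers $T$.

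The subgroups $H_O$ are normal in $G_\Sigma$ and $T$ is perfect. Taking commutators, we see that their intersection covers $T$, which proves (b). In particular $kr\ge\mu\ge C$. As $r\le ab<b(\log k)^2$ and $C$ is large, we have $k\ge2r+7$. This proves the claim.

By hypothesis, $r>C\log k$, so $\lambda$ gives each of its atoms at most $b/C\le\varepsilon/2$. By Lemma~\ref{lem:stack}, $\mu\le2r<2b(\log k)^2$, and hence $k>\mu^2$. On the other hand, $a<(\log k)^2\le\mu^2$ by hypothesis. So no atom lies in the columns of two narrow letters: the higher column would contain the giant node corresponding to the lower one, and hence more than $\mu^2$ atoms. This completes the proof.
\end{proof}

\subsection{Elements moving an atom}

Let $g\in G\setminus K$. The \emph{top} of an atom moved by $g$ is the largest moved node containing it. Join two moved atoms if
\begin{itemize}
\item one is the image of the other under $g$, or
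\item their tops are equal, or are children of the same non-giant node, or
\item they lie in the column of the same moved letter.
\end{itemize}
The column of each moved letter lies within one connected component of this graph. By Lemma~\ref{lem:letters}, some component $A$ satisfies
\begin{equation}\label{eq:balanced}
\sum\log k(\lambda)\le25\varepsilon|A|,
\end{equation}
where the sum is over the moved letters whose columns lie in $A$. For any such $A$, we call the permutation $w$ induced by $g$ on $A$ a \emph{witness}, and write $A=A(w)$. Let $E_w$ be the event that each $\alpha\in A$ has as many black points as $\alpha^w$. If $g$ preserves the colouring, then $E_w$ occurs.

\begin{lemma}\label{lem:witness}
For every atom $\alpha_0$, we have $\sum\Pr(E_w)2^{|A(w)|/4}\le k_0^{-1/8}$, where the sum is over the distinct witnesses $w$ with $\alpha_0\in A(w)$.
\end{lemma}

\begin{proof}
For each such $w$, fix an element $g$ giving rise to it. Let $A=A(w)$ consist of $n_1$ small and $n_2$ big atoms. The number of black points in an atom of size $m$ takes any given value with probability at most $\min\{1/2,m^{-1/2}\}$. As $w$ has no fixed points,
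\begin{equation}\label{eq:prob}
\Pr(E_w)\le2^{-n_1/2}\,k_0^{-6n_2}.
\end{equation}
For a non-giant node $v$ of positive height, put $\theta_v=2^{-\varepsilon}$ if $e_v\ge k_0$, and $\theta_v=k_0^{-2}$ otherwise. Then
\begin{equation}\label{eq:theta}
\sum_{1\ne\pi\in P_v}\theta_v^{|\supp\pi|}\le\frac1{k_0}\qquad\text{and}\qquad|P_v|\le\theta_v^{-e_v}.
\end{equation}
In the first case this is Lemma~\ref{lem:nongiant}. In the second it holds because at most $e_v^s$ permutations move exactly $s$ children.

We identify $w$ by a questionnaire about $g$. To \emph{process} an atom $\alpha\in A$, we find the images of the nodes containing it, going down from its $G$-orbit to $\alpha$. Suppose that $v^g$ is known, and that the image of the child $u$ of $v$ containing $\alpha$ has not yet been given. Let $h$ be the height of $u$.
\begin{enumerate}
\item If $v$ is non-giant and fixed, the answer is either ``$u$ is fixed'', with weight $1-2^{-h}/k_0$, or, when $u$ is moved, the permutation $\pi\in P_v$ induced by $g$, with weight $2^{-h}\theta_v^{|\supp\pi|}$.
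\item If $v$ is non-giant and moved, the answer lists the images of all its children. Each of the $|P_v|$ possibilities has weight $\theta_v^{e_v}$.
\item If $v$ is giant and $u$ has letter $\lambda$, then $u^g$ is the child of $v^g$ with letter $\lambda^g$. Ask for $\lambda^g$, unless it has been asked for before. There are at most $k(\lambda)$ possibilities. The answer ``$\lambda$ is fixed'' has weight $1-2^{-h}/k_0$, and every other answer has weight $2^{-h}k(\lambda)^{-2}$.
\end{enumerate}
By~\eqref{eq:theta} and the bound $k(\lambda)\ge k_0$, the weights for each question have sum at most $1$. Once $\alpha$ is processed, we know $\alpha^g$ and all atoms joined to $\alpha$, except possibly $\alpha^{g^{-1}}$, which is reached by following the cycle of $\alpha$. Starting from $\alpha_0$ and processing the atoms so found in a fixed order, we recover $A$ and $w$. Let $q(w)$ be the weight of the sequence of answers.

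The answers ``fixed'' occur at most once for each atom of $A$ and each height. They contribute at least $(1-2/k_0)^{|A|}$ to $q(w)$. By~\eqref{eq:balanced}, the factors $k(\lambda)^{-2}$ contribute at least $2^{-50\varepsilon|A|}$.

All other factors can be attributed to moved nodes whose atoms lie in $A$. A node of height $h$ with parent $v$ receives at most one factor $2^{-h}$ and at most one factor $\theta_v$. It thus contributes at least $2^{-h}k_0^{-2}$, and a small atom contributes at least $2^{-\varepsilon}$. At most $2^{-h}n_2$ of these nodes of height $h$ consist of big atoms. For $h\ge1$, at most $2^{1-h}n_1/k_0$ consist of small atoms. Summing over $h$, we obtain
$$-\log q(w)\le\Bigl(\frac4{k_0}+50\varepsilon\Bigr)|A|+\Bigl(\varepsilon+\frac{4+4\log k_0}{k_0}\Bigr)n_1+(2+4\log k_0)n_2\le\frac{n_1}8+5n_2\log k_0 .$$
Together with~\eqref{eq:prob}, this gives
$$\Pr(E_w)\,2^{|A|/4}\le2^{-n_1/8}(2/k_0)^{n_2}\,q(w).$$

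In view of~\eqref{eq:kraft}, it remains to show that $n_1\ge\log k_0$ when $n_2=0$. In that case the parent $v$ of $\alpha_0$ has degree at least $k_0$. If $v$ is moved, then $n_1\ge k_0$. If $v$ is fixed and non-giant, then $g$ moves at least $\log k_0$ of its children, by~\eqref{eq:theta}. If $v$ is fixed and giant, then the letter of $\alpha_0$ is moved, and \eqref{eq:balanced} gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
(i) Consider the events $E_w$ for all witnesses $w$, and $E_g$ for all indecomposable $g\in K$. A colouring for which none of them occurs is asymmetric. For each of these events, include also the event that it occurs for $X\triangle\{x\}$; this has the same probability and depends on the same atoms.

The event $E_g$ depends on the atoms meeting $\supp g$, of which there are at most $t(g)$, and each atom contains at most $b$ orbits of $K$. Apply Theorem~\ref{thm:bounded} with $\xi=\varepsilon/(4b)$, and Lemma~\ref{lem:witness}. For the partition into atoms, the sums in Lemma~\ref{lem:lll} are at most $2(\varepsilon/4+k_0^{-1/8})\le\varepsilon$. That lemma now gives (i).

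(ii) The action of an element of $G$ on the atoms can be specified from the top down. There are $|P_v|$ choices at each non-giant node $v$ of positive height. There are at most $k!$ choices for each simple factor $\Alt(k)$ of a giant factor, made when one of its nodes is first reached. By Lemma~\ref{lem:letters}, the latter choices contribute at most $25\varepsilon n$ to $\log|G:K|$. By~\eqref{eq:theta}, the non-giant nodes of degree at least $k_0$ contribute at most $2\varepsilon n$.

The children of the remaining nodes of positive height have at least $k_0$ points each. There are therefore at most $2n/k_0$ such children, and they contribute at most $(4n\log k_0)/k_0\le\varepsilon n$. Hence $|G:K|\le2^{28\varepsilon n}$. By Theorem~\ref{thm:bounded}, $|K|\le2^{(1+\varepsilon)n-\mu}$, and (ii) follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:graphs} and~\ref{thm:groups}}\label{sec:thin}

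\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $C=C(1)$ be given by Theorem~\ref{thm:wide}, put $\eta=1/(10C)$, and let $d$ be sufficiently large in terms of $C$ and $C(\eta)$. We use induction on the degree of $G\le\Sym(\Omega)$. We may assume that $G\ne1$, and we put $\mu=\mu(G)$. Note that $2^\mu\ge d^2/2$.

By Lemma~\ref{lem:stack}, every $(k,r)$-stack of $G$ has $k-1\le d$ and $r\ge\mu/2>\lfloor\log(d+\sqrt d)\rfloor$. Hence
\begin{equation}\label{eq:kr}
k\le d+1,\qquad 2^r>d+\sqrt d,\qquad\log k\le\mu .
\end{equation}
If every stack satisfies $r>C\log k$, then Theorem~\ref{thm:wide} provides an asymmetric colouring. We may therefore fix a stack with $r\le C\log k$. By~\eqref{eq:kr} we have $k>d^{1/C}$, so $k$ is large. Write $\Sigma=\Delta\times\{1,\dots,k\}$, with $\Sym(k)\le G$ as in Lemma~\ref{lem:stack}.

Let $I\le\Sym(\Delta)$ be the group induced by the elements of $G$ supported on a single column. It does not depend on the column, it is $2$-closed, and $\mu(I)\ge\mu$. Each element of $G_\Sigma$ is the product of an element of $\Sym(k)$ and an element $h$ fixing every column setwise. Let $h_i\in\Sym(\Delta)$ be the action of $h$ on the $i$th column, and let $R$ be the group formed by all the elements $h_1$. Then $I\unlhd R$.

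\medskip
\noindent\textbf{Step 1:} We have $h_i\in h_1I$ for every $i$, and $R/I$ acts faithfully on the set of $I$-orbits.
\smallskip

For $i\ne1$, the commutator $[h,(1\,i)]$ is supported on the columns $1$ and $i$, and acts on the first as $h_1^{-1}h_i$. Conjugating within $\Sym(k)$, we can replace column $i$ by one avoiding any two given points. So $h_1^{-1}h_i\in I$, by $2$-closure.

Suppose that $h_1$ fixes every $I$-orbit. Consider the permutation acting as $h_1$ on the first column and trivially elsewhere. On a pair of points of the first column it agrees with $h$. On any other pair it agrees with an element of $G$ supported on the first column. By $2$-closure, $h_1\in I$.

\medskip
\noindent\textbf{Step 2:} Let $\cC$ be the set of regular $I$-orbits on the subsets of $\Delta$, and let $N=|\cC|$. Then $N>d+\sqrt d$, and every $\rho\in R\setminus I$ moves at least $k^{-1/10}N/2$ elements of $\cC$.
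\smallskip

If $I=1$, then $N=2^r>d+\sqrt d$. Suppose that $I\ne1$. By Lemma~\ref{lem:stack}, a stack of $I$ would contain more than $\mu^2/2$ points, whereas $r\le C\log k\le C\mu$. So $I$ has no stacks, and Theorem~\ref{thm:wide} applies to $I$ with our value of $\eta$. It gives
$$N\ge2^{(1-\eta)r}/|I|\ge2^{\mu-2\eta r}\ge d^2k^{-1/5}/2>d+\sqrt d .$$

By Step~1, $\rho$ maps some $I$-orbit $O$ to a different $I$-orbit $O'$. Choose $x\in O$. Whether or not $I$ is trivial, there are at least $2^{(1-\eta)r}$ subsets $X$ of $\Delta$ such that $X$ and $X\triangle\{x\}$ both lie in regular $I$-orbits. At least half of them satisfy $|X\cap O|\ne|X\cap O'|$, and $\rho$ moves the $I$-orbit of each such $X$. The proportion of $\cC$ moved by $\rho$ is thus at least $2^{-\eta r}/2\ge k^{-1/10}/2$.

\medskip
\noindent\textbf{Step 3:} The group induced by $G_\Sigma$ on $\Sigma$ has more than $d^3$ pairwise inequivalent asymmetric colourings.
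\smallskip

Put $\kappa=\min\{k,N-k\}$. By Step~2 and~\eqref{eq:kr}, $\kappa\ge\sqrt k/2$. Let $\rho\in R\setminus I$. By Step~2, $\cC$ contains at least $k^{-1/10}N/6$ disjoint pairs $\{c,c^\rho\}$ with $c\ne c^\rho$. Select each element of $\cC$ independently with probability $k/N$. Each of these pairs is split with probability $2k(N-k)/N^2\ge\kappa/N$, and the selected set has size $k$ with probability at least $1/(N+1)$. Hence the proportion of $k$-subsets of $\cC$ fixed by $\rho$ is at most
$$(N+1)\exp(-\kappa k^{-1/10}/6)\le(2^r+1)\exp(-k^{2/5}/12)\le\frac1{2\,r!},$$
where the last inequality uses $r\le C\log k$. The number of regular orbits of $R/I$ on the $k$-subsets of $\cC$ is therefore at least $\binom Nk/(2\,r!)\ge2^{\kappa}/(2\,r!)$. This exceeds $d^3$, because $k>d^{1/C}$.

Choose a $k$-subset $\cX$ from each of these orbits, and colour the $k$ columns with representatives of the $k$ members of $\cX$. Suppose that an element $g\in G_\Sigma$, with associated element $h$, takes the colouring given by $\cX$ to the one given by $\cX'$. By Step~1, $\cX^{h_1}=\cX'$. So $\cX=\cX'$, and every $h_i$ lies in $I$. The colourings of the columns belong to distinct regular $I$-orbits, and hence $g$ fixes $\Sigma$ pointwise.

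\medskip
\noindent\textbf{Step 4:} The group $G$ has an asymmetric colouring.
\smallskip

Let $\Xi$ be the set of images of $\Sigma$ under $G$. These are pairwise disjoint; let $Y$ be their union. For $x\in\Sigma$, the subgroup $G_x$ has index at most $kr\le d^2$ in $G_\Sigma$. Since $\Alt(d^3)$ has no proper subgroup of index at most $d^2$ and is not a section of $G_x$, it is not a section of $G_\Sigma$. Apply Lemma~\ref{lem:labels} to the action of $G_\Sigma$ on $\Xi$, and give $\Sigma$ a new label of its own. We obtain a labelling of $\Xi$ with $d^3+1$ labels that is preserved only by the identity of $G^\Xi$.

Match the labels with distinct colourings from Step~3, and colour each member of $\Xi$ by a $G$-translate of the colouring matched with its label. An element of $G$ preserving this colouring of $Y$ preserves the labelling. It thus fixes each member of $\Xi$, and so fixes $Y$ pointwise. The group $G_{(Y)}$, acting on $\Omega\setminus Y$, satisfies the hypotheses of the theorem and has smaller degree. By induction it has an asymmetric colouring, and the union of the two colourings is asymmetric for $G$.
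\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The lower bound follows from Lemma~\ref{lem:example} with $r=\lfloor\log(d+1)\rfloor$.

For the upper bound, let $\Gamma$ be a finite connected graph of maximum valency at most $d$, and let $v$ be a vertex. Starting from $\Aut(\Gamma)_v$, repeatedly pass to the kernel of the action on the neighbourhood of a vertex that is already fixed. By connectivity, this yields a subnormal series ending in the trivial group, all of whose factors embed in $\Sym(d)$. Hence $\Alt(d+1)$ is not a section of $\Aut(\Gamma)_v$. Since $\Aut(\Gamma)$ is $2$-closed, Theorem~\ref{thm:groups} applies whenever the motion of $\Gamma$ exceeds $2\lfloor\log(d+\sqrt d)\rfloor$.
\end{proof}

\end{document}
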